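# Integrable and chaotic cases of rubber rolling over a sphere

Claude

*Autonomous unpublished manuscript*

*Key words: Nonholonomic mechanics, Chaplygin systems, Killing tensors, splitting of separatrices*

*AMS MSC:* 37J60, 70F25, 37J30, 37B40.

**Abstract.** A balanced ball of radius $b$, with three distinct moments of inertia, rolls without slipping or twisting over a fixed sphere of radius $a$. Koiller and Ehlers showed that the reduced system is Hamiltonian in a new time, and Borisov and Mamaev found an additional integral for $b/a=0$ and $b/a=-2$. We prove that there are no other integrable cases: for every other ratio and all distinct moments of inertia, every real-analytic first integral is a function of the energy. We also prove that, for each of these ratios, the flow has positive topological entropy for all inertias outside a proper analytic subset. For any one such ball, only finitely many ratios of external rolling can fail to give positive entropy.

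## 1 Introduction

A rolling body is called *rubber* when it can neither slip nor twist about the normal at the contact point. The basic example is a balanced ball rolling over a sphere. This system is nonholonomic, but its reduced equations become a geodesic flow on $S^2$ after a change of time [KE]. This paper determines when they are integrable.

Section 2 collects the tools. Sections 3 and 4 prove the two theorems, and a reader interested only in chaos can skip section 3.

### 1.1 The sphere-sphere problem

Let the ball have mass $\mu$ and moments of inertia $I_1\le I_2\le I_3$. As in [KE], $b$ is negative when one sphere lies inside the other, $b/a=0$ stands for rolling over a plane, and $b\ne-a$. Put
$$J=\operatorname{diag}(J_1,J_2,J_3),\qquad J_i=I_i+\mu b^2,\qquad \kappa=\frac a{a+b}.$$
In the body frame, the unit Poisson vector $\gamma$ and the angular velocity $\Omega$ satisfy
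$$J\dot\Omega+\Omega\times J\Omega=\tau\gamma,\qquad \dot\gamma=\kappa\,\gamma\times\Omega,\qquad(\Omega,\gamma)=0,\tag{1.1}$$
where $\tau$ is a multiplier. The phase space is $TS^2$, and the energy $\frac12(J\Omega,\Omega)$ is conserved.

There is a linear integral when two moments are equal. Borisov and Mamaev [BM] found quadratic integrals for $b/a=0$ and $b/a=-2$. Gajić and Jovanović [GJ] identified these cases with the Braden and Neumann systems and extended them to higher dimensions. Other rubber bodies are surveyed in [BMB].

Koiller and Ehlers asked whether further integrals exist, and expected that they do not. They reported numerical evidence of chaos for $b=a$ and suggested a perturbative approach for small inertias. To our knowledge, nonintegrability has not been proved for any ratio.

### 1.2 Main results

**Theorem 1.** *System (1.1) has a real-analytic first integral on $TS^2$ that is not a function of the energy if and only if*
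$$I_1=I_2,\quad\text{or}\quad I_2=I_3,\quad\text{or}\quad b/a=0,\quad\text{or}\quad b/a=-2 .$$
*In all other cases the obstruction is local: a first integral that is analytic near a single point $(\gamma_0,0)$ is a power series in the energy.*

Theorem 1 leaves room for integrals that are singular at $\Omega=0$. The second theorem concerns a single energy level. We say that a motion *switches* if both $\Omega_1$ and $\Omega_3$ change sign along it. No motion of the Euler top does so.

**Theorem 2.** *Let $I_1<I_2<I_3$. Exactly one of the following holds.*

* **(E)** *No motion switches, and the separatrices of the rolling about the middle axis are doubled.*
* **(C)** *Some motion switches. On every positive energy level the flow has positive topological entropy, and every real-analytic first integral on that level is constant.*

*The set $\mathcal Z$ of parameters $(b/a,J)$ for which (E) holds is closed and is locally defined by analytic equations. Moreover:*

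1. *For every ratio $b/a\ne0,-2$, the inertias in $\mathcal Z$ form a nowhere dense set of measure zero.*
2. *For every $J$, the ratios in $\mathcal Z$ form a bounded set with no accumulation point other than possibly $-1$.*

**Corollary.** *In the holonomic case $b=a$, no ball with distinct moments is analytically integrable, and almost every such ball has positive entropy. For a given ball with distinct moments, all but finitely many ratios $b/a>0$ give positive entropy.*

We expect that (E) occurs only for $b/a=0,-2$, but we do not prove this. See section 5.

## 2 Preliminaries

From now on $0<J_1<J_2<J_3$, with no other restriction, and
$$n=-1/\kappa=-1-b/a\ne0 .$$
External rolling is $n<-1$. The known integrable ratios are $n=\pm1$.

### 2.1 A conformally round metric

By [KE], a change of time turns (1.1) into the geodesic flow of a constant multiple of
$$(\gamma,J^{-1}\gamma)^{b/a-1}\,\big(J(\gamma\times d\gamma),\gamma\times d\gamma\big).$$
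The momenta are related to $\Omega$ by an invertible linear map depending analytically on $\gamma$. Following [BM, GJ], put
$$x=\frac{J^{-1/2}\gamma}{(\gamma,J^{-1}\gamma)^{1/2}},\qquad U=(x,Jx)=\frac1{(\gamma,J^{-1}\gamma)} .$$
Then $x\times dx=U(\det J)^{-1/2}J^{1/2}(\gamma\times d\gamma)$. Up to a constant, the metric therefore becomes
$$g=U^n\,|dx|^2,\qquad x\in S^2 .\tag{2.1}$$
By the Maupertuis principle, the flow on any positive energy level is a time change of
$$\ddot x=U^{n-1}\big(nJx-(n+1)Ux\big)\tag{2.2}$$
on $N=\{|x|=1,\ (x,\dot x)=0,\ |\dot x|^2=U^n\}\cong SO(3)$. The vector $M=x\times\dot x$ satisfies
$$\dot M=\nu\,x\times Jx,\qquad \nu=nU^{n-1}.\tag{2.3}$$
Since $\gamma\times\dot\gamma=-\kappa\Omega$, it is a nonvanishing multiple of $J^{1/2}\Omega$. Thus $M_i$ changes sign exactly when $\Omega_i$ does.

### 2.2 The principal orbits

The circle $\Gamma_k=\{x_k=0\}$ is a closed geodesic. Its two orientations give two *principal orbits* in $N$, which together form the set $\{M\parallel e_k\}$.

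Let $i<j$ be the other two indices. On $\Gamma_k$ write $x_i=\cos\theta$, $x_j=\sin\theta$ and $u=J_i\cos^2\theta+J_j\sin^2\theta$. Consider the $\pi$-periodic equation
$$(u^{n/2}y')'+u^{n/2}\Big(n+1-\frac{n\lambda}u\Big)y=0,\qquad '=d/d\theta .\tag{2.4}$$
By (2.2), $\cos\theta$ solves it for $\lambda=J_i$, and $\sin\theta$ solves it for $\lambda=J_j$. For $\lambda=J_k$ it is the normal variational equation, with $y=x_k$. To first order near $\Gamma_k$, the components $M_i,M_j$ are, up to nonvanishing factors, the Wronskians of $y$ with $\sin\theta$ and $\cos\theta$.

**Lemma 1.**

(a) *$\Gamma_2$ is hyperbolic, and the multipliers of (2.4) over the period $\pi$ are negative. Near $\Gamma_2$, neither $M_1$ nor $M_3$ vanishes on its local stable and unstable branches.*

(b) *Along any nonprincipal orbit starting close enough to $\Gamma_3$ in $N$, the component $M_1$ changes sign while the orbit is still near $\Gamma_3$. The same holds for $\Gamma_1$ and $M_3$. Both statements hold in either direction of time.*

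**Proof.** Equation (2.4) is a periodic Sturm–Liouville equation with spectral parameter $-n\lambda$ and positive weight. We use the standard oscillation theory [E]. The mean number of zeros per period equals $1$ exactly on the closed interval between the two antiperiodic eigenvalues whose eigenfunctions have one zero per period. Inside this interval the discriminant is less than $-2$. Here the interval is $J_i\le\lambda\le J_j$, which gives the first assertion of (a).

Take solutions for two different values of $\lambda$. Their Wronskian vanishes exactly when the difference of their Prüfer angles lies in $\pi\mathbb Z$. By Sturm comparison, the difference crosses each such value, and always in the same direction.

For $k=2$, compare a Floquet solution with $\cos\theta$ or $\sin\theta$. The difference is periodic, so it never meets $\pi\mathbb Z$. The branches are tangent to the Floquet solutions, and (a) follows.

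For $k=1,3$ we have $J_k\notin[J_i,J_j]$, so the difference is unbounded in both directions. By compactness, the Wronskians of every nonzero solution change sign within a fixed time. Linearization gives (b). ∎

### 2.3 Continuation of Killing tensors

Let $H$ be the Hamiltonian of $g$. A *Killing tensor* of degree $k$ is a first integral that is a homogeneous polynomial of degree $k$ in the momenta, with smooth coefficients. It is *trivial* if it is a constant multiple of a power of $H$.

The Killing equation has finite type. More precisely, Killing tensors of degree $k$ correspond bijectively to the parallel sections of a vector bundle with a linear connection built from the Levi-Civita connection and its curvature ([W]; see also [KM]). This connection is holomorphic wherever the metric is holomorphic and nondegenerate. Put
$$\mathcal Q=\{x\in\mathbb C^3:\ (x,x)=1,\ U(x)\ne0\}.$$

**Lemma 2.** *A Killing tensor of $g$ on a connected open subset of $S^2$ extends to all of $S^2$. It can be continued holomorphically along every path in $\mathcal Q$ starting on $S^2$. If the path ends on $S^2$, the result is again a Killing tensor on all of $S^2$, possibly complex valued.*

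**Proof.** On a coordinate ball, a parallel germ at the center extends by radial parallel transport. The extension is analytic and is parallel near the center, hence parallel throughout. So parallel germs can be continued along every path. The branches of $U^n$ differ by constant factors, so they have the same Killing tensors. Finally, $S^2$ is simply connected. ∎

## 3 Nonexistence of additional integrals

**Proposition 1.** *If $n\ne0,\pm1$, every Killing tensor of (2.1) is trivial.*

This implies Theorem 1. Indeed, by a classical observation of Darboux, the homogeneous Taylor components in the momenta of a first integral are first integrals. By Lemma 2 and Proposition 1, each is a constant multiple of a power of the energy. In the remaining cases the integrals exist by [BM, GJ].

We prove Proposition 1 separately when $n$ is not an odd integer, when $n$ is an integer $\le-2$, and when $n$ is an integer $\ge2$. Throughout, suppose that $F$ is a nontrivial real Killing tensor on $S^2$.

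### 3.1 Monodromy along the middle geodesic

Assume that $n$ is not an odd integer. We combine Lemma 2 with Ziglin's monodromy argument [Z].

After squaring, we may assume that $F$ has even degree $2d$. The function $F/H^d$ depends only on the point and the direction. Near $\Gamma_2$ it is therefore a nonconstant function of $(\theta,y,y')$, constant on $y=y'=0$.

Its first nonconstant Taylor term in $(y,y')$ is a first integral of (2.4) with $\lambda=J_2$. Thus it is a homogeneous polynomial on the space of solutions. It is $2\pi$-periodic in $\theta$, so it is invariant under a hyperbolic map. Hence it is a nonzero multiple of $(\xi\eta)^r$, where $r\ge1$ and $\xi,\eta$ are coordinates in the Floquet basis.

Continue $F$ along a path in the complex $\theta$-plane that has real endpoints and avoids $u=0$. By Lemma 2 the result is another Killing tensor on $S^2$, while $H$ is multiplied by a constant. The continued leading term is therefore again a multiple of $(\xi\eta)^r$. It follows that the monodromy group of (2.4), in the variable $\zeta=e^{2i\theta}$, preserves the unordered pair of Floquet lines.

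Inside the unit circle there are two singular points, both regular:

| singular point | exponents | monodromy eigenvalues |
|---|---|---|
| the simple zero of $u$ | $0,\ 1-n/2$ | $1,\ e^{-i\pi n}$ |
| $\zeta=0$ | $-1/2,\ (n+1)/2$ | $-1,\ -e^{i\pi n}$ |

A matrix that interchanges two lines has trace zero. As $n$ is not odd, neither local monodromy does so. Both are therefore diagonal in the Floquet basis, with eigenvalues of modulus one. But their product is the monodromy around the unit circle, which is hyperbolic by Lemma 1. This is a contradiction.

### 3.2 Null coordinates

Now let $n$ be an integer. Parametrize the complex sphere by
$$x=\frac{\big(1-zw,\ i(1+zw),\ z+w\big)}{z-w}.$$
The real sphere is $w=-1/\bar z$. We have $g=4\Lambda\,dz\,dw$, where
$$\Lambda=\frac{q^n}{(z-w)^{2n+2}},\qquad q=J_1(1-zw)^2-J_2(1+zw)^2+J_3(z+w)^2 .$$
Write $q=q_2w^2+2q_1w+q_0$, so that
$$q_2=J_3-(J_2-J_1)z^2,\qquad q_1=(J_3-J_1-J_2)z,\qquad q_0=J_3z^2-(J_2-J_1).$$
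Put $P(z)=q(z,z)$ and $\Delta(z)=q_1^2-q_0q_2$. The zeros of these quartics are given by
$$P:\ \ z^2+z^{-2}=2+4\,\frac{J_3-J_2}{J_2-J_1},\qquad\qquad \Delta:\ \ z^2+z^{-2}=2+4\,\frac{J_1}{J_3}\,\frac{J_3-J_2}{J_2-J_1}.$$
So $P\Delta$ has eight distinct zeros, all real and nonzero.

Normalize $H=p_zp_w/\Lambda$. A Killing tensor of degree $k$ can be written in two ways:
$$F=\sum_{j=0}^kA_j\,p_z^{k-2j}H^j=\sum_{j=0}^kB_j\,p_w^{k-2j}H^j .$$
The equation $\{F,H\}=0$ gives
$$\partial_wA_0=0,\qquad \partial_wA_{j+1}=-\Lambda\,\partial_zA_j-(k-2j)\Lambda_zA_j .\tag{3.1}$$
The $B_j$ satisfy the same equations with $z$ and $w$ interchanged. In particular, on the real sphere $A_0$ is a holomorphic function of $z\in\mathbb C^*$. This last fact goes back to Birkhoff and Kolokoltsov [K].

### 3.3 Negative integer exponents

Let $n=-m$ with $m\ge2$, and take $F$ of least degree $k$. Then $k\ge1$. Also $A_0\not\equiv0$: otherwise $B_0\equiv0$ by reality, and $F$ would be divisible by $H$.

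For generic fixed $z$, let $\Pi(z)$ be the residue of $\Lambda\,dw$ at one root of $q(z,\cdot)$. The substitution $s=1/(w-z)$ gives
$$\Lambda\,dw=-(Ps^2+2P_1s+q_2)^{-m}\,ds,\qquad\text{where }P_1^2-Pq_2=\Delta .$$
The two poles in $s$ differ by $2\sqrt\Delta/P$. Hence
$$\Pi=C\,P^{m-1}\Delta^{1/2-m},\qquad C\ne0 .$$

Start at a real point and continue $F$ once around that root, keeping $z$ fixed. We obtain a Killing tensor $\tilde F$ on $S^2$. By (3.1), the coefficient $A_0$ of $\tilde F-F$ vanishes, and its coefficient $A_1$ equals
$$-2\pi i\,(A_0'\Pi+kA_0\Pi'),\tag{3.2}$$
where $A_0$ in (3.2) is that of $F$.

Apply (3.1) to $\tilde F-F$. It shows that (3.2) is a single-valued holomorphic function on $\mathbb C^*$. But (3.2) changes sign around a zero of $\Delta$, so it vanishes identically. Thus $A_0\Pi^k$ is a nonzero constant. Since $m\ge2$, the function $A_0$ has poles at the zeros of $P$. This is a contradiction.

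### 3.4 Positive integer exponents

Let $n\ge2$. We find an obstruction at a point where the curve $U=0$ is tangent to a null line.

Choose a zero $z_0$ of $\Delta$ with $|z_0|<1$. Then $q_2(z_0)>0$, and we put $w_0=-q_1(z_0)/q_2(z_0)$. At the point $o=(z_0,w_0)$,
$$q=q_w=0,\qquad q_z=-\Delta'/q_2\ne0,\qquad q_{ww}\ne0 .$$
Also $z_0\ne w_0$, because $P(z_0)\ne0$.

*Step 1: extension to $o$.* Take a small bidisc $D_z\times D_w$ about $o$, and $w_1\in D_w$ with $q\ne0$ on $D_z\times\{w_1\}$. Continue $F$ to a neighborhood of that disc. The function $\Lambda$ is holomorphic on the bidisc. Integrating (3.1) from $w_1$ therefore extends every $A_j$ holomorphically to the bidisc.

This branch of $F$ is now single valued near $o$, away from $q=0$. The symmetric argument, in a smaller bidisc, shows that its coefficients $B_j$ are also holomorphic near $o$. On the hypersurface $p_zp_w=\Lambda$, the tensor $F$ equals
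$$f=\sum_{2j\le k}A_jp_z^{k-2j}+\sum_{2j<k}B_jp_w^{k-2j}.\tag{3.3}$$
There $f$ is a nonconstant first integral of the vector field
$$p_w\partial_z+p_z\partial_w+\Lambda_z\partial_{p_z}+\Lambda_w\partial_{p_w}.$$

*Step 2: a polynomial model.* Move $o$ to the origin. Give $z,w,p_z,p_w$ the weights $2,\,1,\,n-\frac12,\,n+\frac12$. After rescaling the variables by constants,
$$\Lambda=(z+w^2)^n+\text{terms of higher weight}.$$
Let $f^0$ be the part of lowest weight in $f-f(0)$. It is a nonzero polynomial of the form (3.3), of positive weight. By weighted scaling, it is a first integral of the model system with $\Lambda=(z+w^2)^n$. It does not vanish identically on the model hypersurface, as one sees by substituting $p_w=\Lambda/p_z$.

Put $h=z+w^2$, $p=p_z$ and $c=p_w-2wp$. The model hypersurface is $cp+2wp^2=h^n$. The vector field is $V_0+V_1$, where
$$V_0=(c+4wp)\partial_h+nh^{n-1}\partial_p,\qquad V_1=p\,\partial_w-2p^2\partial_c .$$
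Both are tangent to the hypersurface.

*Step 3: the model has no such integral.* Grade the coordinate ring of the hypersurface by
$$\deg w=0,\qquad\deg h=2,\qquad\deg p=\deg c=n .$$
Then $V_0$ has degree $n-2$ and $V_1$ has degree $n$. Let $\phi$ be the lowest nonzero component of $f^0$, and $\psi$ the component two degrees higher. Then
$$V_0\phi=0,\qquad V_1\phi=-V_0\psi .$$

Fix $w,c\ne0$ and put $v=c+4wp$. The field $V_0$ is tangent to the smooth connected curve $v^2=c^2+8wh^n$, and is dual there to the form $\varpi=dh/v$. So $\phi$ is constant on each such curve. Evaluating at $h=p=0$ shows that $\phi$ is a polynomial in $w,c$. The second equation says that $(p\phi_w-2p^2\phi_c)\varpi$ is exact.

On the curve we have
$$v\varpi=dh,\qquad d(hv)=\Big(v^2+\frac n2(v^2-c^2)\Big)\varpi .$$
Since $p=(v-c)/4w$, we obtain, modulo exact forms,
$$p\,\varpi\equiv-\frac c{4w}\,\varpi,\qquad p^2\varpi\equiv\frac{(n+1)c^2}{8(n+2)w^2}\,\varpi .$$
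The form $\varpi$ is not exact. For $n=2$ it has nonzero residues at infinity, and for $n\ge3$ it is holomorphic on the completed curve. Therefore
$$w\phi_w+\frac{n+1}{n+2}\,c\,\phi_c=0 .$$
The only polynomial solutions are constants. But $\phi$ is nonzero and has positive weight. This contradiction completes the proof of Proposition 1, and of Theorem 1. ∎

## 4 Separatrices and switching

### 4.1 A monotone function

Put $d_1=J_3-J_2$, $d_2=J_1-J_3$ and $d_3=J_2-J_1$. Where $M_1M_2M_3\ne0$, define
$$\Psi=d_1\log|M_1|+d_2\log|M_2|+d_3\log|M_3| .$$
Call an open octant of $M$-space, and its preimage in $N$, *positive* or *negative* according to the sign of $nM_1M_2M_3$.

**Lemma 3.** *Along the flow,*
$$\dot\Psi=-\nu\,\frac{(Jx,M)^2}{M_1M_2M_3}.\tag{4.1}$$
*On a nonprincipal orbit every zero of $M_i$ is a sign change. At a zero of $M_2$ the orbit passes from a negative octant to a positive one. At a zero of $M_1$ or $M_3$ it passes from a positive octant to a negative one.*

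**Proof.** By (2.3), $\dot M_i=\nu d_ix_jx_k$. Put $m_i=x_iM_i$. Since $\sum m_i=\sum d_i=0$,
$$d_1^2m_2m_3+d_2^2m_3m_1+d_3^2m_1m_2=-(d_1m_3-d_3m_1)^2=-(Jx,M)^2 .$$
This gives (4.1).

Suppose that $(Jx,M)=0$ on an interval. Then $\dot M\parallel M$, so the plane $M^\perp$ is fixed. It is also $J$-invariant, so the orbit is principal. Hence $\Psi$ is strictly decreasing in positive octants and strictly increasing in negative ones.

On a nonprincipal orbit no two $M_i$ vanish together. Their zeros are isolated, since $M_i\equiv0$ would give $x_jx_k\equiv0$. At a zero of $M_2$ we have $\Psi\to+\infty$ from both sides. At a zero of $M_1$ or $M_3$ we have $\Psi\to-\infty$ from both sides. The remaining assertions follow from monotonicity. ∎

**Lemma 4.** *An orbit that stays in an open octant for all large $t$ converges to $\Gamma_2$, and the octant is positive. For $t\to-\infty$ the same holds with a negative octant.*

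**Proof.** The limit set is invariant and lies in the closed octant. By Lemma 3, a nonprincipal orbit in it would lie in the open octant. Monotonicity would make $\Psi$ constant on that orbit, which is impossible. The limit set is connected, so it is a single principal orbit. Lemma 1(b) excludes $\Gamma_1$ and $\Gamma_3$. Finally, $\Psi\to-\infty$ at $\Gamma_2$, which determines the sign of the octant. ∎

### 4.2 The alternative

Let $\Gamma$ be the orientation of $\Gamma_2$ with $nM_2>0$, and $\bar\Gamma$ the opposite one. Put
$$D=\{M_1>0,\ M_3>0\}\subset N,\qquad S=D\cap\{M_2=0\}.$$
The map $M/|M|:N\to S^2$ is a circle bundle. So $S$ is an open annulus, with one end at $\Gamma_1$ and the other at $\Gamma_3$.

By Lemmas 1 and 4, near $\Gamma$ the two stable branches lie in $\{M_1M_3>0\}$, and the two unstable branches lie in $\{M_1M_3<0\}$. The reflection $x_2\mapsto-x_2$ interchanges the stable branches and reverses $M_1$ and $M_3$. So exactly one stable branch, $W^s$, approaches $\Gamma$ inside $D$.

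Let $C^s$ be the set of points of $S$ whose forward orbits stay in $D$. By Lemma 4 these points belong to $W^s$. Conversely, follow an orbit of $W^s$ backwards from near $\Gamma$. It leaves its octant by Lemma 4, and does so through $S$ by Lemma 3. The crossing point depends continuously on the orbit, because $M_2$ changes sign there. The orbits of $W^s$ form a circle, so $C^s$ is a Jordan curve.

The complement of $C^s$ in $S$ is the disjoint union of two open sets $S_1$ and $S_3$. Here $S_i$ consists of the points whose orbits leave $D$ through $M_i=0$. By Lemma 1(b), $S_1$ contains the end at $\Gamma_3$, and $S_3$ contains the end at $\Gamma_1$. Thus $S_1$ and $S_3$ are the two components of $S\setminus C^s$.

Let $R$ be the reflection $x_2\mapsto-x_2$ followed by reversal of the velocity. This involution reverses the flow and sends $M$ to $(M_1,-M_2,M_3)$. It preserves $S$ and each of its ends. The curve $C^u=RC^s$ is the trace on $S$ of the unstable branch $W^u=RW^s$ of $\bar\Gamma$. The set $RS_i$ consists of the points whose orbits entered $D$ through $M_i=0$.

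**Proposition 2.** *If $C^u=C^s$, then (E) holds. Otherwise (C) holds.*

**Proof.** Suppose that $C^u=C^s$. Then $RS_i=S_i$. By Lemma 3, every orbit segment crossing $D$ meets $S$, so it leaves through the wall by which it entered. The coordinate reflections permute the four sign quadrants of $(M_1,M_3)$ transitively, so the same is true in each quadrant. Hence no orbit switches, and all the separatrices are doubled.

Suppose that $C^u\ne C^s$. We claim that $C^u$ meets both $S_1$ and $S_3$. If $C^u$ missed $S_i$, then $S_i\subset RS_i$, since $S_i$ is connected and these sets contain the same end. Applying $R$ would give $S_i=RS_i$, and hence $C^u=C^s$. This proves the claim.

A point of $C^u\cap S_3$ lies on the boundary of $RS_1$. So $RS_1\cap S_3\ne\emptyset$, and some orbit switches.

The branches $W^u$ and $W^s$ are analytic. Since $C^u\ne C^s$, the set $C^u\cap C^s$ is finite. At one of its points $C^u$ passes from $S_1$ to $S_3$. Along the corresponding orbit, $W^u$ crosses $W^s$ topologically.

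The half-turn $\varrho$ about $e_1$ acts freely on $N$ and interchanges $\Gamma$ and $\bar\Gamma$. In $N/\varrho$ we obtain a hyperbolic periodic orbit with a homoclinic topological crossing. Burns and Weiss [BW] prove that a diffeomorphism with such a crossing has positive topological entropy. Their construction takes place near the closure of the homoclinic orbit, so it applies to the return map of a flow. Positivity of entropy is preserved by finite covers and by positive time changes on a compact manifold.

It remains to treat analytic integrals. Work in a local section to the periodic orbit in $N/\varrho$, and take a short arc of the unstable manifold through the crossing point. Its iterates contain arcs that are disjoint from the local unstable manifold and accumulate along it. Thus every short segment transverse to that manifold contains infinitely many points of the global unstable manifold. An analytic integral takes one value at all these points. It is therefore constant on an open set, and so everywhere. For an integral $f$ on $N$, apply this to $f+f\circ\varrho$ and $f\cdot(f\circ\varrho)$. ∎

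### 4.3 Dependence on the parameters

**Proposition 3.** *The set $\mathcal Z$ is closed in $\{n\ne0,\ 0<J_1<J_2<J_3\}$ and is locally the common zero set of a family of analytic functions. If a connected analytic submanifold $\mathcal Y$ is not contained in $\mathcal Z$, then $\mathcal Y\cap\mathcal Z$ is locally contained in the zero set of a nonzero analytic function on $\mathcal Y$.*

**Proof.** Switching persists under perturbation, so $\mathcal Z$ is closed.

Write $\sigma=(n,J)$, identify $N$ with $SO(3)$, and let $\sigma_0\in\mathcal Z$. The local invariant manifolds of a hyperbolic periodic orbit depend analytically on $\sigma$. Let $\Xi(\cdot,\sigma)=0$ be an analytic equation of the local stable manifold of $\Gamma$. Let $\beta(s,\sigma)$ be a compact analytic arc in $W^u$, close to $\bar\Gamma$, that meets every orbit of $W^u$.

Choose a small neighborhood $\mathcal U$ of $\Gamma$ with the following property. Every orbit starting in $\mathcal U$ with $\Xi\ne0$ later follows an unstable branch of $\Gamma$ into $\{M_1M_3<0\}$. This choice is uniform for $\sigma$ near $\sigma_0$.

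For $\sigma=\sigma_0$, the flow $\Phi_t$ carries $\beta$ through $D$ into $\mathcal U$ in some time $t_0$. The same is then true for nearby $\sigma$. For these $\sigma$, the equality $C^u=C^s$ holds exactly when the orbits through $\beta$ stay in $D$ forever. This is equivalent to
$$\Xi\big(\Phi_{t_0}\beta(s,\sigma),\sigma\big)=0\qquad\text{for all }s .$$
These are the required equations.

By the identity theorem, the interior of $\mathcal Y\cap\mathcal Z$ in $\mathcal Y$ is closed in $\mathcal Y$. It is therefore empty or all of $\mathcal Y$, which gives the last assertion. ∎

It now suffices to exhibit switching orbits in suitable limits. The limiting inertias need not be physical, since the parameter sets to which we apply Proposition 3 are connected.

### 4.4 Switching near a pole

**Lemma 5.** *Consider the planar metric $G(u)(dX^2+dY^2)$, where $u=\alpha X^2+\beta Y^2$ and $\alpha>\beta>0$. Assume one of the following:*

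1. *$G=e^{-u}$;*
2. *$G=(1+u)^n$ with $n<-1$, $\beta=1$, and $\alpha$ sufficiently close to $1$.*

*Then some geodesic that leaves the origin with $\dot X,\dot Y>0$ later has $\dot Y<0$.*

**Proof.** Parametrize geodesics so that
$$\ddot X=\alpha G'X,\qquad\ddot Y=\beta G'Y,\qquad\dot X^2+\dot Y^2=G,$$
and put $r^2=X^2+Y^2$. Suppose that every such geodesic has $\dot Y\ge0$ for all $t>0$. Each is then unbounded, since otherwise $\ddot Y$ would eventually stay below a negative constant.

The function $W=X\dot Y-Y\dot X$ satisfies $W(0)=0$ and $\dot W=(\alpha-\beta)|G'|XY$. Also $|W|\le rG^{1/2}$, which tends to $0$ as $r\to\infty$. Hence
$$I(t):=\int_0^t|G'|XY\,dt\longrightarrow0\quad\text{along some sequence }t\to\infty .\tag{4.2}$$

*Case 1.* Let $\psi\in[0,\pi]$ be the angle between the velocity and the $X$-axis. With respect to Euclidean arclength,
$$\psi'=\alpha X\sin\psi-\beta Y\cos\psi .$$
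By (4.2), $X$ cannot remain positive. So there is a first point $(X_1,Y_1)$ where $\psi=\pi/2$. As $\psi(0)\to0$ we have $X_1\to\infty$, because the $X$-axis is a geodesic.

Before this point $\psi'\le\alpha X_1Y'$. So $Y_1\ge1/(\alpha X_1)$ when $\psi(0)$ is small. During the next unit of arclength,
$$\psi'\ge\alpha(X_1-1)\sin\psi+\beta Y_1|\cos\psi|\qquad\text{while }\pi/2\le\psi\le\pi .$$
The arclength needed to reach $\pi$ is therefore at most
$$\int_0^{\pi/2}\frac{ds}{\alpha(X_1-1)\sin s+\beta Y_1\cos s}=O\Big(\frac{\log X_1}{X_1}\Big),$$
which is less than $1$ for large $X_1$. At $\psi=\pi$ we have $\psi'>0$, so $\dot Y$ becomes negative. This is a contradiction.

*Case 2.* Take the geodesic with $\dot X(0)=\dot Y(0)$, and put $V=r\dot r$. There are $r_0,\delta>0$, independent of $\alpha\ge1$, such that
$$\dot V=G\Big(1+\frac{nu}{1+u}\Big)\le-\delta G\qquad\text{for }r\ge r_0 .$$
For $\alpha=1$ the geodesic is the diagonal. Along it $I$ is positive and increasing, and $V\to0$. Choose $t_0$ with
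$$Y(t_0)>r_0,\qquad |n|\,V(t_0)<\delta\,I(t_0).$$
These inequalities persist for $\alpha$ near $1$.

For $t\ge t_0$ we have $r\ge Y>r_0$, so $V$ decreases. It stays positive because the geodesic is unbounded. Using $|G'XY|\le|n|G$, we get
$$\int_{t_0}^\infty|G'XY|\,dt\le\frac{|n|}\delta\,V(t_0)<I(t_0).$$
This contradicts (4.2). ∎

**Proposition 4.** *For each $J$, some orbit switches whenever $|n|$ is sufficiently large. For each $n<-1$, some orbit switches for a suitable $J$.*

**Proof.** In each limit below, a constant multiple of $g$ converges to a metric of Lemma 5, with all derivatives on compact sets.

* Let $n\to+\infty$. Near $e_3$ put $(x_1,x_2)=(X,Y)/\sqrt n$. We get case 1 with $\alpha=1-J_1/J_3$ and $\beta=1-J_2/J_3$.
* Let $n\to-\infty$. Near $e_1$ put $(x_3,x_2)=(X,Y)/\sqrt{|n|}$. We get case 1 with $\alpha=J_3/J_1-1$ and $\beta=J_2/J_1-1$.
* Fix $n<-1$, and let $J=(\varepsilon^2,1,\alpha)$ with $\varepsilon\to0$. Near $e_1$ put $(x_3,x_2)=\varepsilon(X,Y)$. We get case 2.

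Take the geodesic of $g$ through the pole $e_k$ with the initial direction given by Lemma 5. It is not principal, and $M_k=0$ at the pole, so $M_k$ changes sign. The other one of $M_1,M_3$, divided by $|M|$, converges to $\pm\dot Y/G^{1/2}$. Close to the limit it therefore changes sign too. ∎

### 4.5 Switching for $n>-1$

Fix $n>-1$, $n\ne0$, and take
$$J=(\varepsilon^2,\ 1,\ 1+K\varepsilon^{n+1}),\qquad K>0 .$$
Put $\ell=-\operatorname{sgn}(n)\,M_1/\varepsilon^{n+1}$, and let $\varphi$ be a continuous argument of $M_2+iM_3$. For small $\varepsilon$, an orbit with bounded $\ell$ travels along meridians between the poles $\pm e_1$ and is deflected near each pole.

Define an odd function $\Theta$ by
$$\Theta(\ell)=2|n|\int_0^{\pi/2}\frac{r^2\,ds}{1+(n+1)r^2},\qquad\text{where }\ r(1+r^2)^{n/2}=\frac{\ell}{\cos s},\quad \ell\ge0 .$$
It is continuous and increasing, and
$$\Theta(\ell)=\omega+O\big(\ell^{-2/(n+1)}\big)\quad(\ell\to+\infty),\qquad\omega=\frac{\pi|n|}{n+1}.\tag{4.3}$$

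**Lemma 6.** *Put $L=\frac12|n|K\int_0^\pi\sin^n\vartheta\,d\vartheta$. Consider a finite orbit of the map*
$$\ell_{j+1}=\ell_j+L\sin2\varphi_j,\qquad\varphi_{j+1}=\varphi_j+\Theta(\ell_{j+1}).\tag{4.4}$$
*For small $\varepsilon$ there is an orbit of (2.2) along which $(\varphi,\ell)$ passes as close as we wish to all the points $(\varphi_j,\ell_j)$.*

**Proof.** Write $x=(\cos\vartheta,\,-\sin\vartheta\sin\chi,\,\sin\vartheta\cos\chi)$, and fix a large number $\rho$. Start on the circle $\sin\vartheta=\rho\varepsilon$, heading away from the pole, with $\chi$ and $\ell$ given by the first point of the finite orbit.

*Between the caps.* Where $\sin\vartheta\ge\rho\varepsilon$, the function $U$ is comparable to $\sin^2\vartheta$. While $\ell$ stays bounded, the sine of the angle between the orbit and the meridian is
$$\frac{|M_1|}{U^{n/2}\sin\vartheta}=O\big((\varepsilon/\sin\vartheta)^{n+1}\big).$$
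So the orbit is a graph over $\vartheta$, and $|d\chi/d\vartheta|=O(\varepsilon^{n+1}\sin^{-n-2}\vartheta)$. The total variation of $\chi$ is $O(\rho^{-n-1})$, and $\varphi\equiv\chi \pmod\pi$ up to the same error.

By (2.3),
$$\dot\ell=\tfrac12|n|K\,U^{n-1}\sin^2\vartheta\,\sin2\chi .$$
Hence $|d\ell/d\vartheta|\le CK\sin^n\vartheta$, where $C$ depends only on $n$. This bound is integrable, so $\ell$ does stay bounded. By dominated convergence, the increment of $\ell$ from cap to cap is $L\sin2\varphi+O(\rho^{-n-1})+o(1)$ as $\varepsilon\to0$.

*Inside a cap.* Put $x_2+ix_3=\varepsilon Z$ and $r=|Z|$. On $r\le\rho$, a constant multiple of $g$ converges smoothly to $(1+r^2)^n|dZ|^2$. In the limit, $\ell$ is Clairaut's constant up to sign, and $\varphi$ is the direction of the velocity up to a constant.

Let $s$ be the angle between the limit geodesic and the circles $r=\text{const}$. Clairaut's relation is $r(1+r^2)^{n/2}\cos s=|\ell|$. So the polar angle swept by the whole geodesic is
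$$2\int_0^{\pi/2}\frac{1+r^2}{1+(n+1)r^2}\,ds=\pi-\operatorname{sgn}(n)\,\Theta(|\ell|).$$
Taking into account the sign in the definition of $\ell$, the velocity turns through $\Theta(\ell)$. The turning inside $r\le\rho$ tends to this value as $\rho\to\infty$, uniformly for bounded $\ell$.

Now take $\rho$ large, then $\varepsilon$ small, and repeat these two steps finitely many times. ∎

**Proposition 5.** *For each $n>-1$ with $n\ne0,1$, some orbit switches for a suitable $J$.*

**Proof.** By Lemma 6, it suffices to find $L$ and an orbit of (4.4) on which $\ell$ takes both signs and $\varphi$ takes values on both sides of $\pi$.

We fix $(\varphi_0,\ell_0)$ and let $L\to\infty$. For $\omega\le\pi/2$ we use the identity
$$\sum_{i=0}^{j-1}\sin2(\varphi_0+i\omega)=\frac{\sin j\omega\ \sin\big(2\varphi_0+(j-1)\omega\big)}{\sin\omega}.\tag{4.5}$$
As long as these sums are positive, induction shows that $\ell_j/L$ tends to (4.5) and that $\varphi_j\to\varphi_0+j\omega$.

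*Case $\omega>\pi/2$.* Take $\ell_0=-1$ and $\max(0,\pi-\omega)<\varphi_0<\pi/2$. Then $\ell_1\to+\infty$ and $\varphi_1\to\varphi_0+\omega>\pi$.

*Case $m\omega<\pi<(m+1)\omega$, with an integer $m\ge2$.* Take $\ell_0=-1$ and
$$\pi-m\omega<\varphi_0<\tfrac12\big(\pi-(m-1)\omega\big).$$
This interval is not empty. The sums (4.5) are positive for $1\le j\le m$. So $\ell_1\to+\infty$ and $\varphi_m\to\varphi_0+m\omega>\pi$.

*Case $\omega=\pi/m$, with an integer $m\ge2$.* Here $n\le1$, and $n\ne1$ by assumption. Thus (4.3) gives $\Theta(\ell)=\omega+o(1/\ell)$. Choose $\ell_0>0$ with $\Theta(\ell_0)=2\omega/3$, and take $\varphi_0=5\omega/6$.

The sums (4.5) are positive for $1\le j<m$. Hence $\varphi_j=\varphi_0+j\omega+o(1/L)$ for $j<m$. The sum for $j=m$ is zero, so $\ell_m\to\ell_0$. It follows that
$$\varphi_m\to\frac{5\omega}6+(m-1)\omega+\frac{2\omega}3=\pi+\frac\omega2 .$$
Going backwards, $\varphi_{-1}=\omega/6$, and $\ell_{-1}=\ell_0-L\sin(\omega/3)$ is negative for large $L$. ∎

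**Proof of Theorem 2.** The alternative is Proposition 2, and the analytic description of $\mathcal Z$ is Proposition 3.

For assertion 1, fix $n\ne0,\pm1$. By Propositions 4 and 5, the connected set $\{n\}\times\{0<J_1<J_2<J_3\}$ is not contained in $\mathcal Z$. By Proposition 3, it meets $\mathcal Z$ in a closed nowhere dense set of measure zero.

For assertion 2, fix $J$. By Proposition 4, $\mathcal Z$ contains no point $(n,J)$ with $|n|$ large. By Proposition 3, it meets each of the half-lines $n>0$ and $n<0$ in a closed discrete set. ∎

The Corollary follows from Theorems 1 and 2, since the ratios $b/a>0$ stay away from $-1$.

## 5 Some directions for research

### 5.1 Chaos without exceptions

The ratios $b/a=0$ and $b/a=-2$ belong to $\mathcal Z$ for every $J$, since (C) excludes their additional integrals.

**Conjecture.** *There are no other points in $\mathcal Z$.*

Theorem 1 does not settle this, because doubled separatrices need not come from a Killing tensor. Theorem 2 reduces the conjecture to finding one switching motion for each parameter value. For a nearly homogeneous ball we expect the splitting to be exponentially small, so a proof will probably need the complex singularities of the separatrices.

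### 5.2 Higher dimensions

For the special inertia operator of [GJ], the reduced metric on a sphere of any dimension still has the form (2.1). Its coordinate 2-spheres are totally geodesic. Theorem 2 therefore gives positive entropy whenever three distinct eigenvalues of $J$, together with the ratio, lie outside $\mathcal Z$. It would be interesting to have the full analogue of Theorem 1 for Liouville integrability in this setting.
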